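\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algorithmic}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}

\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb{E}}
\newcommand{\prob}{\mathbb{P}}

\title{A Short Proof of Linear Time for Cuckoo Insertion\\ by Local Search}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cuckoo hashing stores each item in one of $k$ random locations of a table of size $n$. Local search allocation (LSA) builds such a table by keeping an integer label at every location and always sending an item to its choice of least label. Khosla and Anand showed that for $k\ge3$ and every fixed load below the threshold, LSA takes linear time with probability $1-O(1/n)$ and in expectation. Their analysis studies distances in an allocation graph and rests on a structural theorem about the cores of random hypergraphs.

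We prove the same theorem in a page and a half. The number of locations with label at least $t$ decays geometrically in $t$, provided that Hall's condition holds with some slack. We obtain the slack from a union bound for small sets, and by adding a few more random items for large sets. The only results we quote are the statement of the load threshold and McDiarmid's inequality.
\end{abstract}

\section{Introduction}

Cuckoo hashing, due to Pagh and Rodler~\cite{PR}, resolves collisions in a hash table by moving items between a few permitted locations. We consider the $k$-ary version of Fotakis et al.~\cite{FPSS}. There are $n$ locations and $m$ items. Each item has $k\ge3$ \emph{choices}, and all $km$ choices are independent, uniformly random locations. An \emph{allocation} puts every item at one of its choices, with no two items at the same location. To insert an item whose choices are all occupied, one evicts an occupant, which must then be inserted in its turn.

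The load up to which an allocation exists is known~\cite{DGMMPR,FP,FM,Lel}. We state the result for independent choices, as in \cite[Theorem~1.1]{FPS} and \cite[Theorem~1]{KA}.

\begin{theorem}[Load threshold]\label{thm:threshold}
For $k\ge3$ let $\xi^*$ be the unique positive solution of
\[
k=\frac{\xi(1-e^{-\xi})}{1-e^{-\xi}-\xi e^{-\xi}},
\qquad\text{and put}\qquad
c_k^*=\frac{\xi^*}{k(1-e^{-\xi^*})^{k-1}}.
\]
As $n\to\infty$ with $c$ fixed, the probability that $\lfloor cn\rfloor$ items have an allocation tends to $1$ if $c<c_k^*$, and to $0$ if $c>c_k^*$.
\end{theorem}

In particular $c_k^*\le1$. The theorem does not say how to find an allocation. For this task Khosla~\cite{Kho} proposed \emph{local search allocation} (LSA), in which labels on the locations decide whom to evict. The main theorem of Khosla and Anand~\cite{KA} is that LSA takes linear time at every fixed load below $c_k^*$. Our purpose is to give a simpler proof of that theorem.

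\subsection{More on Related Work}

The analysis in~\cite{Kho,KA}, which is the only one we know that reaches the threshold, has four steps. The label of a location is first bounded by its distance to a free location in a directed allocation graph. Next, a result of Fountoulakis, Panagiotou and Steger~\cite[Corollary~2.3]{FPS} shows that most of these distances are bounded. An expansion lemma then controls the neighbourhoods of the farthest locations. Finally, the distances are summed over several ranges of neighbourhood sizes.

Much of the difficulty lies behind the second step. It depends on a density theorem~\cite[Theorem~2.2]{FPS}: with probability $1-o(1)$, every set $S$ of locations contains all the choices of at most $(1-\delta)|S|$ items. The proof of that theorem goes through the $2$-core of the random hypergraph. Bell and Frieze~\cite{BF} take the same result as a black box in their analysis of random walk insertion. LSA has also been analysed for an explicit hash class at low load~\cite{ADW}, and related to the auction algorithm for matchings~\cite{KA21}.

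We borrow the following ideas. The local inequality between labels and the charging of moves to labels come from~\cite{Kho,KA}. Our Proposition~\ref{prop:levels} is a version for labels of the argument in \cite[Proposition~2.1]{FPS}, where the density bound makes layers of the table shrink geometrically. The union bound for small sets is standard; see for instance \cite[Lemma~4.1]{FP}. Adding a few random edges is the classical \emph{sprinkling} method. Lelarge~\cite{Lel}, followed by Walzer~\cite{Wal}, uses it together with a bound for small sets to pass from almost complete allocations to complete ones. We apply it to sets that are only nearly overloaded.

\paragraph{Notations.}
Let $V$ be the set of the $n$ locations. An item is \emph{inside} a set $S\subseteq V$ if all its choices belong to $S$, and $I(S)$ is the number of items inside $S$. A random item is inside a fixed set $S$ with probability $(|S|/n)^k$. If an allocation exists, then $I(S)\le|S|$ for all $S$; this is Hall's condition. Implied constants may depend on $k$ and $\eps$, and $n$ is assumed to be large.

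\subsection{Our Contribution}

We prove the theorem of Khosla and Anand~\cite[Theorem~2]{KA} in full.

\begin{theorem}\label{thm:main}
Fix $k\ge3$ and $0<\eps<1$, and let $m=\lfloor(1-\eps)c_k^*n\rfloor$. With probability $1-O(1/n)$, LSA allocates all $m$ items in time $O(n)$. Its expected running time, taken over all inputs including those that have no allocation, is also $O(n)$.
\end{theorem}

The proof makes two simplifications. First, we count the locations with label at least $t$ directly. This removes the allocation graph, the distances and the neighbourhood growth argument. Second, we prove the density bound in two short lemmas, with the error probability $O(1/n)$ that Theorem~\ref{thm:main} requires. This removes the analysis of cores.

The only fact about random hypergraphs that we quote is the case $c<c_k^*$ of Theorem~\ref{thm:threshold}, with no slack and no rate of convergence. Theorem~\ref{thm:main} implies this case, so every proof must either quote it or prove it again. We also use McDiarmid's inequality~\cite{McD}: if $Z$ is a function of $m$ independent random variables, and changing any one of them changes $Z$ by at most $1$, then
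\begin{equation}\label{eq:mcd}
\prob(Z\ge \E Z+\lambda)\le\exp(-2\lambda^2/m)\qquad\text{for all }\lambda>0.
\end{equation}

\section{Local Search Insertion and its Analysis}

Initially every location $v$ is free and has label $L(v)=0$. LSA calls Algorithm~\ref{alg:lsa} on each item in turn. The order of the items and the breaking of ties are arbitrary.

\begin{algorithm}[h]
\caption{AssignItem$(x)$, from \cite{Kho,KA}}\label{alg:lsa}
\begin{algorithmic}[1]
\STATE Let $v$ be a choice of $x$ with least label.
\IF{$L(v)\ge n-1$}
\STATE \textbf{exit} and report that there is no allocation.
\ENDIF
\STATE $L(v)\leftarrow 1+\min\{L(u): u\text{ is a choice of }x,\ u\ne v\}$.
\STATE Put $x$ at $v$. If this evicts an item $y$, call AssignItem$(y)$.
\end{algorithmic}
\end{algorithm}

If all choices of $x$ equal $v$, we read the minimum as $L(v)$. (Any other convention that increases $L(v)$ would do.) A call that does not exit is a \emph{move} at $v$. A move takes constant time, so the running time is $O(n+M)$, where $M$ is the number of moves.

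\subsection{Labels and their Level Sets}

Since $v$ is a choice of least label, a move at $v$ raises $L(v)$ by at least $1$. It changes no other label. At any moment between moves, define the \emph{level sets}
\[
S_t=\{v\in V: L(v)\ge t\},\qquad V=S_0\supseteq S_1\supseteq S_2\supseteq\cdots.
\]

\begin{proposition}\label{prop:levels}
For $t\ge0$, every location of $S_{t+1}$ holds an item that is inside $S_t$. Hence $|S_{t+1}|\le I(S_t)$.
\end{proposition}

\begin{proof}
Let $v\in S_{t+1}$. Its label is positive, so there has been a move at $v$. The last such move placed the item $x$ that $v$ now holds. Just after that move, every choice of $x$ had label at least $L(v)-1\ge t$. Labels never decrease, so $x$ is inside $S_t$.
\end{proof}

\begin{lemma}\label{lem:moves}
At any moment, the number of moves made so far is at most $\sum_{t=1}^{n-1}|S_t|$. In particular LSA halts on every input, and $M\le n^2$.
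\end{lemma}

\begin{proof}
Each move at $v$ raises $L(v)$ and requires $L(v)<n-1$. So there have been at most $\min\{L(v),n-1\}$ moves at $v$. This is the number of sets among $S_1,\dots,S_{n-1}$ that contain $v$. Now sum over $v$.
\end{proof}

\subsection{Bounding the Density}

It remains to show that $I(S)$ is smaller than $|S|$ by a constant factor. Put
\[
\alpha=e^{-6},\qquad \delta=\frac{\eps c_k^*\alpha^k}{5}<\frac14 .
\]

\begin{lemma}[Small sets]\label{lem:small}
With probability $1-O(1/n)$, every set $S$ with $|S|\le\alpha n$ has $I(S)\le\frac34|S|$.
\end{lemma}

\begin{proof}
For $1\le s\le\alpha n$, let $j=\lceil 3s/4\rceil$ and $r=2j-s$. Then $r\ge s/2$, and $r\ge1$ because $r$ is an integer. Let $p_s$ be the probability that some set of size $s$ has at least $j$ items inside it. Using $m\le n$, $k\ge3$ and $s^i/i!\le e^s$, we get
\begin{equation}\label{eq:ps}
p_s\le\binom ns\binom mj\Bigl(\frac sn\Bigr)^{3j}
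\le\frac{s^s}{s!}\,\frac{s^j}{j!}\Bigl(\frac sn\Bigr)^{r}
\le e^{2s}\Bigl(\frac sn\Bigr)^{r}
\le e^{-s}\Bigl(\frac{s}{\alpha n}\Bigr)^{r},
\end{equation}
where the last step uses $\alpha^r\le e^{-3s}$. Therefore $\sum_s p_s\le\frac1{\alpha n}\sum_{s\ge1}se^{-s}=O(1/n)$.
\end{proof}

For large sets we use the room between our load and the threshold. A large set that was nearly full would be overloaded by a few more random items, and Theorem~\ref{thm:threshold} says that this is unlikely.

\begin{lemma}[Large sets]\label{lem:large}
With probability at least $1-\exp(-2\delta^2n)$, every set $S$ with $|S|\ge\alpha n$ has $I(S)\le|S|-\delta n$.
\end{lemma}

\begin{proof}
Let
\[
Z=\max_{|S|\ge\alpha n}\bigl(I(S)-|S|\bigr).
\]
Add independent random items until there are $m'=\lfloor(1-\eps/2)c_k^*n\rfloor$ in all, and let $Z'$ be the same maximum for these $m'$ items. We always have $Z'\le m'\le n$, and $Z'\le0$ if the $m'$ items have an allocation. So Theorem~\ref{thm:threshold} gives $\E Z'\le o(n)$.\footnote{The threshold for $k$ \emph{distinct} choices, which is the form in~\cite{FP}, gives this bound too. In expectation $O(1)$ items have a repeated choice, and redrawing one such item changes $Z'$ by at most $1$.}

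Condition on the first $m$ items and fix a set $S$ that attains $Z$. Each added item is inside $S$ with probability at least $\alpha^k$, so the conditional expectation of $Z'$ is at least $Z+(m'-m)\alpha^k$. Since $(m'-m)\alpha^k\ge\frac52\delta n-1$, it follows for large $n$ that
\[
\E Z\le \E Z'-(m'-m)\alpha^k\le-2\delta n .
\]
Changing one item changes every $I(S)$, and hence $Z$, by at most $1$. By~\eqref{eq:mcd}, we conclude that $\prob(Z\ge-\delta n)\le\exp(-2\delta^2n^2/m)\le\exp(-2\delta^2n)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
By Lemmas~\ref{lem:small} and~\ref{lem:large}, with probability $1-O(1/n)$ we have
\begin{equation}\label{eq:slack}
I(S)\le(1-\delta)|S|\qquad\text{for all }S\subseteq V.
\end{equation}
Suppose that this holds. Proposition~\ref{prop:levels} gives $|S_{t+1}|\le(1-\delta)|S_t|$, so throughout the run
\[
|S_t|\le(1-\delta)^tn\qquad\text{for all }t\ge0 .
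\]
Thus no label exceeds $\delta^{-1}\ln n<n-1$, and LSA never exits. By Lemma~\ref{lem:moves} it halts, with all items placed, after
\[
M\le\sum_{t\ge1}(1-\delta)^tn\le n/\delta
\]
moves. This is the first claim. On every other input, whether or not it has an allocation, Lemma~\ref{lem:moves} gives $M\le n^2$. Hence $\E M\le n/\delta+n^2\cdot O(1/n)=O(n)$.
\end{proof}

\subsection{Some Consequences}

The proof of Theorem~\ref{thm:main} is complete, and it has also given the $O(\log n)$ bound on the labels from~\cite{KA}. We record three more consequences of the same estimates. The first shows that the expected time stays linear even after conditioning on the rare event that no allocation exists.

\begin{corollary}
In the setting of Theorem~\ref{thm:main}, for each fixed integer $q\ge1$ we have $M\le(1/\delta+2q)n$ with probability $1-O(n^{-q})$. Moreover $\E[M\mid\text{no allocation exists}]=O(n)$.
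\end{corollary}

\begin{proof}
For $s\ge2q$ the exponent $r$ in~\eqref{eq:ps} is at least $q$, so $\sum_{2q\le s\le\alpha n}p_s=O(n^{-q})$. Together with Lemma~\ref{lem:large}, this shows that with probability $1-O(n^{-q})$ the inequality in~\eqref{eq:slack} holds whenever $|S|\ge2q$. Proposition~\ref{prop:levels} and the nesting of the level sets then give $|S_t|\le\max\{(1-\delta)^tn,\,2q\}$ by induction. Lemma~\ref{lem:moves} yields the first claim.

There is no allocation if the $2k$ choices of the first two items all coincide, which has probability $n^{1-2k}$. Take $q=2k$. Conditioned on there being no allocation, the bound $M\le(1/\delta+4k)n$ fails with probability $O(n^{-2k})/n^{1-2k}=O(1/n)$. Since $M\le n^2$ always, the second claim follows.
\end{proof}

The other two recover the correctness statement and the matching result of~\cite{KA}.

\begin{corollary}
On any input with $m<n$ items, LSA finds an allocation if one exists.
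\end{corollary}

\begin{proof}
LSA halts, so suppose that it exits while holding an item $x$. Then $x$ is inside $S_{n-1}$, and at most $m-1\le n-2$ locations are occupied. The nested sets $S_1,\dots,S_{n-1}$ therefore have sizes between $1$ and $n-2$, so $S_t=S_{t+1}$ for some $t\le n-2$. Both $x$ and the items held in $S_{t+1}$ are inside $S_t$. Thus $I(S_t)>|S_t|$, and there is no allocation.
\end{proof}

\begin{corollary}
Fix $k\ge3$ and $0<\eps<1$. Consider a bipartite graph with $n$ right vertices and at most $(1-\eps)c_k^*n$ left vertices, in which each left vertex independently picks a uniformly random set of $k$ neighbours. With probability $1-O(1/n)$, LSA matches all left vertices in time $O(n)$.
\end{corollary}

\begin{proof}
Regard the left vertices as items. Generate each neighbourhood by making $k$ independent choices and then drawing further locations until $k$ distinct ones have appeared. Neither giving an item more choices nor deleting an item can increase $I(S)$. So~\eqref{eq:slack} still holds with probability $1-O(1/n)$, and the argument that follows~\eqref{eq:slack} is deterministic.
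\end{proof}

\section{Conclusions and Outlook}

The linear running time of LSA follows from the inequality $|S_{t+1}|\le I(S_t)$ and a constant slack in Hall's condition. That slack can be deduced from the threshold statement alone. The argument never uses the formula for $c_k^*$, and for fixed $k$ its bound $n/\delta$ on the number of moves is proportional to $n/\eps$.

We have not tried to optimise the constant, which grows exponentially with $k$. It would be interesting to determine the true dependence on $k$ and $\eps$. Another natural question is whether level sets also give a short analysis of the variants with larger location capacities or overlapping blocks, which were tested experimentally in~\cite{KA,Wal}.

\end{document}
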